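\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}

\def\Sym{\mathfrak S}
\def\H{\mathfrak H}
\def\N{\mathcal N}
\def\Zd{\mathbb Z^d}
\def\one{\mathbbm 1}

\begin{document}
\title{Three-cycles and the Lifshitz tails of the umpteen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The umpteen operator is the adjacency operator of the fifteen puzzle played on $\Zd$. Feldheim and Sodin showed that for $d \geq 2$ its integrated density of states has Lifshitz tails. We give a short proof of their theorem which uses no estimates on random walks. The upper bound follows from Jensen's inequality, applied to a family of disjoint three-cycles, and the lower bound comes from one test function.

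With the three-cycles replaced by Jucys--Murphy elements, the same argument closes the logarithmic gap between the two bounds.
\end{abstract}

\section{Introduction}

\paragraph{The operator} For $V \subset \Zd$, let $\Sym[V]$ be the group of permutations of $\Zd$ that move only finitely many sites, all of them in $V$. Permutations are composed from right to left. The umpteen operator, introduced by Feldheim and Sodin \cite{FS}, acts on $\H = \ell_2(\Zd \to \ell_2(\Sym[\Zd]))$ by
\[ (H\psi)(x) = \sum_{y \sim x} (x\, y)\, \psi(y)~, \]
where the transposition $(x\, y)$ multiplies $\psi(y)$ from the left. Let $\delta \in \H$ be equal to the identity permutation $\one$ at the origin and to zero elsewhere. The integrated density of states is the spectral function of $H$ at this vector,
\[ \N(\lambda) = \big\langle \mathbf 1_{(-\infty, \lambda]}(H)\, \delta, \delta \big\rangle~. \]
It is shown in \cite{FS} that $\N$ is also the limit of the normalised eigenvalue counting functions in large boxes; we shall not need this.

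\paragraph{The main result} Our aim is a simple proof of the main theorem of \cite{FS}. Throughout, $c$ and $C$ are positive constants that depend only on $d$.

\begin{thm}[Feldheim--Sodin]\label{thm:main} Let $d \geq 2$. For $0 < \epsilon \leq 1$,
\[ c \exp \left\{-C\epsilon^{-\frac d2} \log \left(\tfrac{1}{\epsilon} + 2\right)\right\} \leq \N(-2d+ \epsilon) \leq C \exp \left\{-c\epsilon^{-\frac d2}\right\}~. \]
\end{thm}

The original proof goes through the moments of $H$. It combines a Donsker--Varadhan type estimate on the range of the random walk, a large deviation bound on the number of turns made at newly visited sites, and a Peierls argument, and then converts moments into tails.

We work with the spectral projection itself. A vector whose energy is within $\epsilon$ of the edge is almost invariant under every permutation that the puzzle can produce in $c\epsilon^{-1/2}$ moves. Among these permutations there are $c\epsilon^{-d/2}$ disjoint three-cycles. They behave as independent random variables, so almost invariance under all of them is exponentially unlikely. The complete proof is in Section~\ref{s:main}, and uses nothing beyond the spectral theorem.

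The key step has precedents in the theory of random walks on groups. That many commuting elements of small word length force a large F\o lner function is an idea of Erschler \cite{Er}, developed by Gromov \cite[Section 6.1]{Gr}, Saloff-Coste and Zheng \cite[Proposition 3.1]{SZ1}, and Erschler and Zheng \cite[Corollary 1.2]{EZ}. Once the three-cycles are exhibited, one could pass from these results to the upper bound by way of Cheeger's inequality and the theorem of Bendikov, Pittet and Sauer \cite{BPS}, which in turn rests on heat kernel estimates and Legendre transforms. Here that whole chain is replaced by Lemma~\ref{l:v}, the proof of which takes a few lines. The first half of the lemma follows the spectral embedding method of Lyons and Oveis Gharan \cite{LO}, and the second half is a form of the Peierls--Bogoliubov inequality.

Two further ingredients go back to \cite{FS}. The three-cycle obtained by going around a square also underlies the Peierls argument there. Test functions invariant under the permutations of a box are used there to find the support of $d\N$, and the authors note that bracketing gives a lower bound of the required type.

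\paragraph{The logarithm and the fifteen puzzle} Feldheim and Sodin conjectured that the lower bound in Theorem~\ref{thm:main} has the correct order. A second application of Lemma~\ref{l:v} confirms this.

\begin{thm}\label{thm:sharp} Let $d \geq 2$. For $0 < \epsilon \leq 1$,
\[ \N(-2d+ \epsilon) \leq C \exp \left\{-c\epsilon^{-\frac d2}\log \left(\tfrac{1}{\epsilon} + 2\right)\right\}~. \]
\end{thm}

In the fifteen puzzle on $\Zd$, one site is empty, every other site carries a labelled tile, and a move exchanges the hole with an adjacent tile. The probability that $2n$ uniformly random moves restore the initial position is $p_{2n} = (2d)^{-2n} \langle H^{2n} \delta, \delta\rangle$. We recover the bounds of \cite[Theorem 2]{FS} on this probability, with the upper one improved to match the lower one.

\begin{cor}\label{cor} Let $d \geq 2$. For $n \geq 0$,
\[ c \exp\left\{-C n^{\frac{d}{d+2}} \log^{\frac{2}{d+2}}(n+2)\right\} \leq p_{2n} \leq C \exp\left\{-c n^{\frac{d}{d+2}} \log^{\frac{2}{d+2}}(n+2)\right\}~. \]
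\end{cor}

These two statements are proved in Section~\ref{s:log}, which is not needed for Theorem~\ref{thm:main}. The puzzle is a random walk on the lampshuffler group $\Sym[\Zd] \rtimes \Zd$; see Silva \cite{Si} for this group and its connection with \cite{FS}. The same logarithmic correction is known for the F\o lner function of the lampshuffler \cite[Corollary 1.4]{EZ}, and for the isoperimetric profiles of the related pocket groups \cite{SZ2}. These are the closest earlier results to Theorem~\ref{thm:sharp} that we know. They do not apply verbatim, since the moves of the puzzle generate a subgroup of infinite index.

\section{Proof of the main result}\label{s:main}

\subsection{$H$ as a convolution operator}

Let $t_x$ be the translation of $\Zd$ by $x$. The bijections $\pi t_x$, where $\pi \in \Sym[\Zd]$ and $x \in \Zd$, form a group $\Gamma$. For $e \in \{\pm e_1, \cdots, \pm e_d\}$, define the \emph{move} $s_e = (0\; e)\, t_e \in \Gamma$. Then $s_{-e} = s_e^{-1}$, and
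\begin{equation}\label{eq:move} \pi t_x \, s_{y-x} = \pi \, (x\, y)\, t_y~, \quad x \sim y~. \end{equation}
Thus the moves along a path $0 = x_0, x_1, \cdots, x_n$ multiply to $(x_0\, x_1) \cdots (x_{n-1}\, x_n)\, t_{x_n}$. Let $|g| \in [0, \infty]$ be the least number of moves with product $g$.

We identify $\psi \in \H$ with the function on $\Gamma$ whose value at $\pi t_x$ is the coefficient of $\pi^{-1}$ in $\psi(x)$. Then $\H = \ell_2(\Gamma)$, with standard basis $(\delta_g)_{g \in \Gamma}$, and $\delta = \delta_\one$. We regard each $g \in \Gamma$ as the unitary operator $(g\psi)(h) = \psi(hg)$. By (\ref{eq:move}), $H = \sum_e s_e$, so the operator $\Delta = 2d - H$ satisfies
\begin{equation}\label{eq:form} \langle \Delta \psi, \psi \rangle = \sum_{i=1}^d \| \psi - s_{e_i} \psi \|^2~. \end{equation}

Fix $0 < \epsilon \leq 1$ and let $P = \mathbf 1_{[0, \epsilon]}(\Delta)$. Multiplication by $(-1)^{\|x\|_1}$ fixes $\delta$ and conjugates $H$ to $-H$. Hence the quantity to be estimated is
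\[ \nu \overset{\text{def}}{=} \N(-2d+\epsilon) = \|P \delta\|^2~. \]

Call a bounded operator on $\ell_2(\Gamma)$ \emph{invariant} if it commutes with left translations. Invariant operators form a $*$-algebra which contains $\Gamma$ and is closed under the functional calculus; in particular, it contains $P$. If $X$ is invariant, then $\langle X \delta, \delta_g \rangle = \langle X \delta_{g^{-1}}, \delta \rangle$. Summing the squared moduli over $g$ gives the first of the identities
\begin{equation}\label{eq:inv} \|X \delta\| = \|X^* \delta\|~, \qquad \|X \delta_g\| = \|X \delta\|~, \end{equation}
and the second is immediate. We write $\tau(X) = \langle X \delta, \delta \rangle$, so that $\tau(\one) = 1$ and $\tau(g) = 0$ for $g \neq \one$.

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound uses two lemmata, which are proved in the next subsection.

\begin{lemma}\label{l:v} Suppose $\nu > 0$. The unit vector $v = P\delta/\sqrt\nu$ has the following properties:
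\begin{enumerate}
\item[(i)] $\|v - g v\| \leq |g| \sqrt\epsilon$ for every $g \in \Gamma$;
\item[(ii)] $\nu \leq \tau(\exp W) \, \exp\{-\langle W v, v \rangle\}$ for every invariant self-adjoint $W$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:cycle} If $z \in \Zd$ has non-negative coordinates, the three-cycle $\gamma_z = (z+e_1 \;\;\, z+e_1+e_2 \;\;\, z+e_2)$ satisfies $|\gamma_z| \leq 2\|z\|_1 + 4$.
\end{lemma}

\paragraph{Upper bound} Let $k = \lfloor \epsilon^{-1/2}/(4d) \rfloor$. We may assume that $\nu > 0$, and also that $k \geq 1$, since otherwise the trivial bound $\nu \leq 1$ suffices. Let $z$ range over the $m = k^d$ points of $\{0, 2, \cdots, 2k-2\}^d$. The three-cycles $\gamma_z$ have disjoint supports, so
\[ \Pi_z = \tfrac13 \left(1 + \gamma_z + \gamma_z^{-1}\right) \]
are commuting orthogonal projections. Take $W = (\log 4) \sum_z \Pi_z$. Then
\[ \exp W = \prod_z (1 + 3\Pi_z) = \prod_z \left(2 + \gamma_z + \gamma_z^{-1}\right)~, \quad \text{whence} \quad \tau(\exp W) = 2^m~, \]
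because a non-empty product of disjoint three-cycles is never the identity. On the other hand, $|\gamma_z| \leq 4dk \leq \epsilon^{-1/2}$ by Lemma~\ref{l:cycle}, so Lemma~\ref{l:v}(i) gives
\[ \langle \Pi_z v, v \rangle = 1 - \tfrac13 \|v - \gamma_z v\|^2 \geq \tfrac23~. \]
By Lemma~\ref{l:v}(ii), $\nu \leq 2^m \, 4^{-2m/3} = 2^{-m/3}$. Since $m \geq (8d)^{-d} \epsilon^{-d/2}$, this is the required bound.

\paragraph{Lower bound} Let $L = \lceil (8d\, 3^d/\epsilon)^{1/2} \rceil$, $B = [-L, L]^d \cap \Zd$, and $S = \{ \pi t_x \mid \pi \in \Sym[B],\, x \in B \}$. Define a function supported in $S$ by
\[ f(\pi t_x) = u(x)\, \mathbf 1_{\pi \in \Sym[B]}~, \quad u(x) = \max(L - \|x\|_\infty, 0)~. \]
If $u(x + e) \neq 0$, then $(x \;\, x+e) \in \Sym[B]$. Hence by (\ref{eq:move}) we always have $(s_e f)(\pi t_x) = u(x+e)\, \mathbf 1_{\pi \in \Sym[B]}$, and so $|f - s_e f| \leq \mathbf 1_S$. Also, $f \geq L/2$ on at least $3^{-d}|S|$ points. Using $\Delta \geq \epsilon(1-P)$ and (\ref{eq:form}), we get
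\[ \epsilon\, \|(1-P) f\|^2 \leq \langle \Delta f, f \rangle \leq d\, |S| \leq \frac{4d\, 3^d}{L^2} \|f\|^2 \leq \frac\epsilon2 \|f\|^2~. \]
Therefore, by (\ref{eq:inv}) and the Cauchy--Schwarz inequality,
\[ \tfrac12 \|f\|^2 \leq \|Pf\|^2 \leq \Big( \sum_{g \in S} f(g)\, \|P \delta_g\| \Big)^2 \leq \nu\, |S|\, \|f\|^2~. \]
Thus $\nu \geq 1/(2|S|)$. It remains to note that $|S| = |B| \times |B|! \leq |B|^{|B|+1}$ and $|B| \leq C \epsilon^{-d/2}$. \qed

\subsection{Proofs of the lemmata}

\begin{proof}[Proof of Lemma~\ref{l:v}] Since $v$ lies in the range of $P$, (\ref{eq:form}) shows that $\|v - s_e v\|^2 \leq \langle \Delta v, v \rangle \leq \epsilon$ for every move $s_e$. Now (i) follows from the inequality $\|v - ghv\| \leq \|v - gv\| + \|v - hv\|$.

For (ii), let $Y = \exp(W/2)$. By Jensen's inequality for the spectral measure of $W$ at $v$, and by (\ref{eq:inv}) with $X = YP$,
\[ \nu \exp \langle W v, v \rangle \leq \nu\, \|Y v\|^2 = \|Y P \delta\|^2 = \|P Y \delta\|^2 \leq \|Y \delta\|^2 = \tau(\exp W)~. \qedhere \]
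\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cycle}] For any four distinct sites,
\begin{equation}\label{eq:square} (x_0\, x_1)(x_1\, x_2)(x_2\, x_3)(x_3\, x_0) = (x_1\, x_2\, x_3)~. \end{equation}
Go from $0$ to $z$ along a shortest path, then around the square $z,\, z+e_1,\, z+e_1+e_2,\, z+e_2,\, z$, and then back along the first path. These $2\|z\|_1 + 4$ moves multiply to $\pi \gamma_z \pi^{-1}$, where $\pi$ is the product of the transpositions along the first path. The sites moved by $\pi$ have $\ell_1$ norm at most $\|z\|_1$, while those moved by $\gamma_z$ have larger norm. Hence $\pi \gamma_z \pi^{-1} = \gamma_z$.
\end{proof}

\section{The logarithmic factor}\label{s:log}

To gain the logarithm, we replace the group generated by the three-cycles, which has order $3^{k^d}$, with a copy of the symmetric group on $k^d$ sites. Closed paths produce only even permutations, so we set aside two sites, $a = e_1 - e_2$ and $b = -e_2$, to correct the parity.

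\begin{lemma}\label{l:swap} For distinct $y, z \in \{1, \cdots, k\}^d$, one has $|(y\, z)(a\, b)| \leq 36dk$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}] Let $k = \lfloor \epsilon^{-1/2}/(72d) \rfloor$. As before, we may assume that $\nu > 0$ and that $k$ is large. Enumerate $\{1, \cdots, k\}^d$ as $z_0, \cdots, z_m$, where $m = k^d - 1$, and set
\[ \theta_{ij} = (z_i\, z_j)(a\, b)~, \qquad Y_j = \frac1j \sum_{i=0}^{j-1} \theta_{ij}~, \quad 1 \leq j \leq m~. \]
The $Y_j$ are normalised Jucys--Murphy elements \cite{Ju,Mu}. They are self-adjoint contractions. They commute, since conjugation by $\theta_{pq}$ with $p, q < j$ only permutes the terms of $Y_j$.

Fix $J = \{j_1 < \cdots < j_r\} \subset \{1, \cdots, m\}$. The products $\theta_{i_1 j_1} \cdots \theta_{i_r j_r}$ with $0 \leq i_p < j_p$ are all distinct. Indeed, such a product sends $z_{i_r}$ to $z_{j_r}$, which determines $i_r$; one then cancels the last factor and repeats. Consequently,
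\[ \tau\Big( \prod_{j \in J} Y_j^2 \Big) = \Big\| \prod_{j \in J} Y_j \, \delta \Big\|^2 = \prod_{j \in J} \frac1j~. \]
Take $W = \sum_j \log(1+j)\, Y_j^2$. Since $(1+j)^t \leq 1 + jt$ for $0 \leq t \leq 1$, and the $Y_j$ commute,
\[ \tau(\exp W) \leq \tau\Big( \prod_{j=1}^m \left(1 + j Y_j^2\right) \Big) = \sum_{J \subset \{1, \cdots, m\}} 1 = 2^m~. \]
By Lemma~\ref{l:swap} and Lemma~\ref{l:v}(i), $\|v - Y_j v\| \leq 36dk\sqrt\epsilon \leq \frac12$, so $\langle Y_j^2 v, v \rangle = \|Y_j v\|^2 \geq \frac14$. Lemma~\ref{l:v}(ii) now yields
\[ \nu \leq 2^m \big((m+1)!\big)^{-1/4}~. \]
As $m + 1 \geq (144d)^{-d} \epsilon^{-d/2}$, the theorem follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:swap}] Read $\pi t_x$ as the position of the puzzle in which the hole is at $x$ and each other site $w$ carries the tile that started at $\pi(w)$. By (\ref{eq:move}), right multiplication by $s_e$ shifts the hole by $e$.

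We first carry the tile at $z$ to $e_1$, by the manoeuvre familiar to players of the puzzle. Choose a shortest path $x_0 = 0,\, x_1 = e_1,\, \cdots,\, x_\ell = z$, where $\ell \leq dk$, and move the hole along it to $x_{\ell-1}$. For $j = \ell, \ell-1, \cdots, 2$ in turn, the tile is at $x_j$ and the hole is at $x_{j-1}$. Exchange them, and then bring the hole from $x_j$ to $x_{j-2}$ avoiding $x_{j-1}$, as follows. If the path turns at $x_{j-1}$, go through the fourth corner of the square. If it does not, go through $x_j + e_i$, $x_{j-1} + e_i$, $x_{j-2} + e_i$, where $e_i$ is orthogonal to $x_j - x_{j-1}$.

After at most $6(\ell - 1)$ moves, the tile is at $e_1$ and the hole is at $0$. The hole has visited only sites with non-negative coordinates. We have thus found $g \in \Sym[\Zd]$ with $|g| \leq 6(\ell-1)$ which sends $e_1$ to $z$ and fixes $a$ and $b$.

By (\ref{eq:square}), applied to the square $0, e_1, a, b$, we have $|(e_1\, a\, b)| \leq 4$. Hence $(z\, a\, b) = g\, (e_1\, a\, b)\, g^{-1}$ is a product of at most $12dk$ moves, and the same holds for $(y\, a\, b)$. Finally,
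\[ (y\, z)(a\, b) = (y\, a\, b)\,(z\, a\, b)^{-1}(y\, a\, b)~. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}] The measure $d\N$ is symmetric and supported in $[-2d, 2d]$, and $p_{2n} = \int (\lambda/2d)^{2n}\, d\N(\lambda)$. Hence, for $0 < \epsilon \leq 1$,
\[ \left(1 - \tfrac{\epsilon}{2d}\right)^{2n} \N(-2d+\epsilon) \leq p_{2n} \leq 2\, \N(-2d+\epsilon) + \left(1 - \tfrac{\epsilon}{2d}\right)^{2n}~. \]
For $n \geq 2$, take $\epsilon = (n^{-1} \log(n+2))^{\frac{2}{d+2}}$. Then both $n\epsilon$ and $\epsilon^{-\frac d2} \log(\frac1\epsilon + 2)$ are of order $n^{\frac{d}{d+2}} \log^{\frac{2}{d+2}}(n+2)$, and the claim follows from Theorems~\ref{thm:main} and \ref{thm:sharp}. The cases $n = 0, 1$ are absorbed in the constants.
\end{proof}

\end{document}
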